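\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\newtheorem{coralph}[thmalph]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\br}{\bar{\rho}}
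\newcommand{\vpi}{\varpi}
\newcommand{\wh}{\widehat}
\newcommand{\der}{\mathrm{der}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gal}[1]{\Gamma_{#1}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Art}{Art}

\title[Lifting reducible mod $p$ Galois representations]{A short proof of the lifting theorem for reducible mod $p$ Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fakhruddin, Khare and Patrikis proved that many mod $p$ representations of the Galois group of a global field, possibly reducible and with values in a reductive group, have geometric $p$-adic lifts with large image and prescribed local behavior. We give a short proof of their theorem. A pigeonhole lemma on power residue symbols, which goes back to Shafarevich, replaces the doubling method. A count of the elements of one Selmer group replaces the theory of relative Selmer groups. The proof also needs fewer hypotheses: the adjoint representation may have invariants, and $p$ need only exceed the Coxeter number.
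\end{abstract}

\maketitle

\section{Introduction}

One consequence of Serre's modularity conjecture is that an odd irreducible representation $\br\colon \gal{\Q}\to \GL_2(k)$, with $k$ finite of characteristic $p$, is the reduction of a geometric $p$-adic representation. Ramakrishna \cite{Ram} found a way to construct such lifts by Galois cohomology alone. Hamblen and Ramakrishna \cite{HR} extended it to reducible $\br$, where the logic is reversed: the lift comes first, and modularity of $\br$ then follows from the work of Skinner and Wiles \cite{SkW}.

Fakhruddin, Khare and Patrikis generalized these constructions to reductive groups, for irreducible $\br$ in \cite{FKP1} and for possibly reducible $\br$ over global fields in \cite{FKP2}. The automorphy results of \cite{FKP2} all rest on its main theorem, a lifting theorem whose proof occupies \cite[\S\S3--5]{FKP2} and draws throughout on \cite[\S\S3--6]{FKP1}. We give a short proof of that theorem which uses none of those sections.

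\subsection{The lifting theorem}

Let $F$ be a global field of characteristic different from $p$. Let $\cS$ be a finite set of (finite) primes of $F$, containing those above $p$ if $F$ is a number field. We write $\gal{F}$ for the absolute Galois group, $\gal{F,\cS}$ for its largest quotient unramified at the primes outside $\cS$, and $\gal{v}$ for a decomposition group at $v$. Let $E/\Q_p$ be a finite extension, with ring of integers $\cO$, uniformizer $\vpi$ and residue field $k$.

Let $G$ be a smooth group scheme over $\Z_p$ with $G^0$ split reductive and $\pi_0(G)$ finite \'etale of order prime to $p$. We exclude the trivial case in which $G^0$ is a torus. Let $G^{\der}$ be the derived group of $G^0$, let $\fg$ be its Lie algebra over $\cO$, and let $h_G\geq 2$ be the largest Coxeter number of its simple factors. A hat, as in $\wh{G}(\cO)$, denotes the kernel of reduction to the residue field.

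Given a continuous homomorphism $\br\colon\gal{F,\cS}\to G(k)$, put $K=F(\br,\mu_p)$. Let $A=\fg/\vpi$ be the adjoint module of $\br$, and let $A^*=\Hom(A,\mu_p)$.

\begin{assumption}\label{hyp}
We have $p>h_G$, and
\begin{enumerate}
\item[(a)] $H^1(\Gal(K/F),A^*)=0$;
\item[(b)] $H^0(\gal{F},A^*)=0$;
\item[(c)] $\Hom_{\Fp[\gal{F}]}(A,A^*)=0$.
\end{enumerate}
\end{assumption}

Fix a lift $\mu\colon\gal{F,\cS}\to (G/G^{\der})(\cO)$ of $\br \bmod G^{\der}$. A lift of $\br$ has \emph{multiplier} $\mu$ if it projects to $\mu$. For each $v\in\cS$ suppose given a lift $\rho_v\colon\gal{v}\to G(\cO)$ of $\br|_{\gal{v}}$ with multiplier $\mu$, which for $v\mid p$ is de Rham with regular Hodge--Tate cocharacters. For $v\nmid p$ let $R_v$ be the universal ring for lifts of $\br|_{\gal{v}}$ with multiplier $\mu$. For $v\mid p$ let $R_v$ be the potentially semistable quotient of that ring with the inertial and Hodge types of $\rho_v$. Recall that $\br$ is \emph{odd} if, for every $v\mid\infty$, $\dim_k H^0(\gal{v},A)$ is the number of positive roots of $G^0$.

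\begin{thmalph}[cf.\ Theorems E and 5.2 of \cite{FKP2}]\label{main}
Suppose that Assumption \ref{hyp} holds. If $F$ is a number field, suppose also that $F$ is totally real and $\br$ is odd. Then there is a finite extension $E'/E$, with ring of integers $\cO'$, which depends only on $(\rho_v)_{v\in\cS}$ and has the following property.

Let $t\geq1$, let $\cS_0$ be a finite set of primes disjoint from $\cS$, and for each $v\in\cS$ let $C_v$ be an irreducible component of $\Spec R_v[1/p]$ containing $\rho_v$. Then $\br$ has a lift $\rho\colon\gal{F}\to G(\cO')$ with multiplier $\mu$ such that:
\begin{itemize}
\item $\rho$ is ramified at only finitely many primes, none of them in $\cS_0$;
\item $\rho(\gal{F})\supset\wh{G^{\der}}(\cO')$;
\item for $v\in\cS$, the restriction $\rho|_{\gal{v}}$ lies on $C_v$ and agrees modulo $\vpi^t$ with a $\wh{G}(\cO')$-conjugate of $\rho_v$.
\end{itemize}
In particular $\rho$ is geometric.
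\end{thmalph}

This contains the main theorem of \cite{FKP2}. Besides (a) and (b), that paper assumes that no non-zero quotient of $A$ is a subquotient of $A^*$, which implies (c). It also assumes that $H^0(\gal{F},A)=0$ and that $p$ is sufficiently large in terms of $G$. For $\GL_2$ our bound is $p\geq3$, as in \cite[Corollary 5.5]{FKP2}.

Since $A$ may now have invariants, we also obtain a case of an example raised after \cite[Conjecture D]{FKP2}.

\begin{coralph}\label{trivial}
Let $F$ be a global function field of characteristic different from $p$, with $\mu_p\not\subset F$, and let $2\leq n<p$. Then the trivial $n$-dimensional mod $p$ representation of $\gal{F}$ is the reduction of a lattice in the Galois representation attached to a cuspidal automorphic representation of $\GL_n(\mathbb{A}_F)$.
\end{coralph}

\subsection{Comparison to earlier work}

We keep the two-stage plan of \cite{HR,FKP1,FKP2}. One first lifts $\br$ modulo a high power $\vpi^N$, adding ramification at each step, and then passes to characteristic zero with a fixed ramification set. Our auxiliary primes are the trivial primes of those papers. From \cite{FKP1} we also take three ideas: to correct the last $M$ digits of an approximate lift, to control inflated classes by Lazard's theorem, and to move $\rho_v$ to a nearby smooth point. The simplifications are as follows.

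\emph{The doubling method is removed.} When ramification is allowed at a new prime $u$, duality gives no control over the resulting Frobenius at $u$. In \cite{FKP1,FKP2} this is overcome by an elaboration of the doubling method of \cite{KLR}. It needs two families of global cocycles, extra primes to make their splitting fields linearly disjoint, and an argument with upper densities of tuples of primes. We let the Frobenius be wrong, and repair it afterwards by corestrictions of Kummer characters of $K$.

These characters come from Lemma \ref{shaf}, a statement about $K^\times$ in which neither $G$ nor $A$ appears. It is a variant of a lemma from Shafarevich's realization of solvable Galois groups, and the pigeonhole argument is his; see \cite[Theorem 13]{SW}. The lemma applies only if $u$ is unramified in the abelian part, over $K$, of the field cut out by the lift. From the third digit on this is automatic, because the inertia at $u$ lies in a commutator subgroup. The second digit needs no repair once we adjoin $\sqrt{\vpi}$ to $E$. (Thus we always enlarge $E$, as the theorem allows, whereas \cite{FKP2} need not if the $\rho_v$ are smooth points.)

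\emph{Relative Selmer groups are removed.} The second stage uses the single module $\fg/\vpi^M$. A dual Selmer class that can obstruct lifting has order $\vpi^M$. It forces the Selmer group to be too big to consist of inflated classes, and then Ramakrishna's original argument makes that group smaller.

\emph{All primes are treated alike.} One application of Taylor's formula handles the primes of $\cS$ and all auxiliary primes, whatever the step at which they were introduced.

Luo \cite{Luo} has recently shown that every $\GL_n(k)$-valued representation of $\gal{F}$ has a finitely ramified lift. His theorem has no residual hypotheses, but it does not give geometric lifts or prescribed local components. His proof shares several features with ours. It starts over a ramified coefficient ring in characteristic $p$, it repairs Frobenius errors that are products of commutators by using further primes, and it ends by shrinking a finite dual Selmer group. Dotto and Thorne \cite{DT} avoid doubling in a situation where a $p$-adic lift is given in advance. Nikoloski and Patrikis \cite{NP} study lifts of mod $p^n$ representations; we have seen only an excerpt of their paper and have not compared the proofs.

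\subsection{A guide to the proof}

After the preliminaries of \S\ref{prelim}, we lift modulo $\vpi^2$ in \S\ref{two}, modulo $\vpi^N$ in \S\ref{finite}, and to $\cO$ in \S\ref{zero}. Besides standard structure theory of reductive groups, these sections use only class field theory, the \v{C}ebotarev theorem, Poitou--Tate duality and Lazard's theorem. In \S\ref{deduce} we bring in generic regularity of the local rings $R_v[1/p]$ and deduce Theorem \ref{main}.

\section{Preliminaries}\label{prelim}

In \S\S\ref{prelim}--\ref{zero}, Assumption \ref{hyp} holds and \emph{$G^0$ is adjoint}. Every new prime will come from the \v{C}ebotarev theorem, and we always choose it outside $\cS_0$ and outside the finite set of primes already in use.

Put $\cO_n=\cO/\vpi^n$ and $e=\ord_\vpi(p)$. Let $\kappa$ be the $p$-adic cyclotomic character, and define $D\geq1$ by $\kappa(\gal{K})=1+p^D\Z_p$. A \emph{lift modulo $\vpi^n$} is a continuous homomorphism $\rho_n\colon\gal{F}\to G(\cO_n)$ reducing to $\br$. We view $G$ as a closed subgroup of a general linear group. For $M\leq n$, the map $X\mapsto1+\vpi^nX$ identifies $\fg/\vpi^M$ with the kernel of $G(\cO_{n+M})\to G(\cO_n)$. So if $\rho'$ lifts $\rho_n$ modulo $\vpi^{n+M}$, all such lifts are given by $(1+\vpi^nf)\rho'$, where $f$ runs over the cocycles with values in $\fg/\vpi^M$.

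Group the simple factors of $\fg$ into orbits under $\br(\gal{F})$, and write $\fg=\bigoplus_j\fg_j$ accordingly. Every lift preserves this decomposition. A subscript $j$ will always denote the corresponding summand.

\subsection{Roots}

A \emph{pair} $(T,\alpha)$ consists of a split maximal torus $T$ of $G^0_{\cO}$ and a root $\alpha$ of $T$. We write $u_\alpha$ for the root homomorphism, $\fg_\alpha=\cO X_\alpha$ for the root space and $\bar\fg_\alpha\subset A$ for its reduction. A \emph{root vector} is a non-zero element of some $\bar\fg_\alpha$. Let $\ell_\alpha\colon\fg\to\cO$ be the linear form which is $d\alpha$ on $\Lie T$ and zero on all root spaces.

For each pair choose a positive system in which $\alpha$ is simple, and let $\lambda\colon\mathbb{G}_m\to T$ be the sum of the fundamental coweights. Positive roots have height less than $h_G$, so
\begin{equation}\label{height}
\langle\alpha,\lambda\rangle=1,\qquad p\nmid\langle\beta,\lambda\rangle\quad\text{for every root }\beta.
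\end{equation}
As $p>h_G$, each simple factor $\fs$ of $\fg$ reduces to a simple Lie algebra $\bar\fs$, generated by its root spaces. In particular $[A,A]=A$.

\begin{lemma}\label{lie}
The root vectors span $A$ over $\Fp$. Given a simple factor $\fs$ and non-zero elements $Y\in\bar\fs$ and $\eta\in\Hom(\bar\fs,\mu_p)$, there is a pair $(T,\alpha)$, with $\alpha$ a root of $\fs$, such that $\ell_\alpha(Y)\neq0$ and $\eta|_{\bar\fg_\alpha}\neq0$.
\end{lemma}

\begin{proof}
Fix a pair $(T,\alpha)$ with $\alpha$ a root of $\fs$, and let $H$ be the group generated by the root groups $u_\beta(k)$. On $\bar\fs$, the operator $\Ad u_\beta(x)$ is a polynomial in $x$ with linear coefficient $\ad X_\beta$. Its degree is at most $d$, where $d=3$ in type $G_2$ and $d=2$ otherwise. Since $d<p$, an $H$-stable $k$-subspace of $\bar\fs$ is an ideal. So $\bar\fs$ is irreducible under $H$, which gives the first claim.

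Identify $\mu_p$ with $\Fp$ and write $\eta=\mathrm{tr}_{k/\Fp}\circ\eta'$ with $\eta'$ linear over $k$. By irreducibility, neither of the functions
\[
f_1(g)=\ell_\alpha(\Ad(g)^{-1}Y),\qquad f_2(g)=\eta'(\Ad(g)X_\alpha)
\]
is identically zero on $H$. It suffices to find $g$ with $f_1(g)f_2(g)\neq0$, since we can then conjugate $(T,\alpha)$ by a lift of $g$ to $G^0(\cO)$.

Substitute for $g$ a word $u_{\beta_1}(x_1)\cdots u_{\beta_r}(x_r)$ long enough that $f_1$ and $f_2$ both become non-zero polynomials. Their product has degree at most $2d$ in each variable, so it is non-zero somewhere on $k^r$ if $2d<p$.

This leaves only type $A_1$ with $p=3$. If $g\in\mathrm{SL}_2(k)$ has columns $c_1,c_2$, then $f_1(g)=B_1(c_1,c_2)$ and $f_2(g)=B_2(c_1,c_1)$ for non-zero symmetric bilinear forms $B_1,B_2$. There are at least four lines in $k^2$. At most two are isotropic for $B_2$, and at most one is in the radical of $B_1$. Take $c_1$ on another line; then a suitable $c_2$ exists.
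\end{proof}

\subsection{Large lifts}

A lift modulo $\vpi^n$ with $n\geq2$, or a lift to $\cO$, is \emph{large} if the images modulo $\vpi^2$ of the inertia groups at primes outside $\cS$ generate $\wh{G}(\cO_2)\cong A$.

\begin{lemma}\label{large}
Let $\rho_n$ be large, and put $L=K(\rho_n,\mu_{p^\infty})$.
\begin{enumerate}
\item The abelianization of $\wh{G}(\cO_n)$ is $\wh{G}(\cO_2)$, and the inertia groups at primes outside $\cS$ generate $\wh{G}(\cO_n)$.
\item The map $(\rho_n,\kappa)\colon\Gal(L/K)\to\wh{G}(\cO_n)\times(1+p^D\Z_p)$ is an isomorphism.
\item Restriction $H^1(\gal{F},A^*)\to\Hom(\gal{L},A^*)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
The graded pieces of the congruence filtration on $\wh{G}(\cO_n)$ are copies of $A$, on which the commutator induces the Lie bracket. As $[A,A]=A$, this determines the abelianization. A subgroup of a finite $p$-group that surjects onto the abelianization is the whole group, so (1) follows. The inertia groups in (1) are killed by $\br$ and $\kappa$, which gives (2).

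The kernel in (3) is $H^1(\Gal(L/F),A^*)$. By Assumption \ref{hyp}(a) it embeds in
\[
\Hom_{\gal{F}}(\Gal(L/K),A^*)=\Hom_{\gal{F}}(A\oplus\Fp,A^*),
\]
which vanishes by (b) and (c).
\end{proof}

\subsection{Auxiliary primes}

Let $v$ be a prime of norm $q\equiv1\pmod p$. The maximal pro-$p$ quotient of $\gal{v}$ is generated by a Frobenius lift $\sigma_v$ and a generator $\tau_v$ of inertia, subject to $\sigma_v\tau_v\sigma_v^{-1}=\tau_v^q$.

\begin{defn}\label{aux}
A prime $v\notin\cS$ is \emph{auxiliary of level $m\geq 1$} for $\rho_n$ if $\ord_p(q-1)=m$ and, for some choice of $\gal{v}$, $\sigma_v$ and $\tau_v$, the restriction $\rho_n|_{\gal{v}}$ is the reduction of a homomorphism $r_v\colon\gal{v}\to\wh{G}(\cO)$ of the form
\[
r_v(\sigma_v)=\lambda(q),\qquad r_v(\tau_v)=u_\alpha(y),
\]
with $(T,\alpha)$ a pair and $y\in\vpi\cO$. We keep these choices as part of the data, and take $y=0$ if $\rho_n$ is unramified at $v$.
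\end{defn}

Auxiliary primes split completely in $K$.

\begin{lemma}\label{cheb}
Let $\rho_n$ be large, put $L=K(\rho_n,\mu_{p^\infty})$, and let $m\geq D$. Let $0\neq\psi\in H^1(\gal{F},A_j^*)$. Then there are infinitely many auxiliary primes $v$ of level $m$, with $\alpha$ a root of $\fg_j$, such that $\rho_n$ and $\psi$ are unramified at $v$ and
\[
\psi(\sigma_v)|_{\bar\fg_\alpha}\neq0.
\]
Suppose in addition that $M\leq\min(n,em)$ and that $\phi\in H^1(\gal{F},\fg_j/\vpi^M)$ has non-zero restriction to $\gal{L}$. Then we may also require that $\phi$ be unramified at $v$, with $\ell_\alpha(\phi(\sigma_v))\neq0$.
\end{lemma}

\begin{proof}
We prove the second statement; for the first, omit $\phi$. The groups $\psi(\gal{L})$ and $\phi(\gal{L})$ are $\gal{F}$-stable and non-zero, the former by Lemma \ref{large}(3). Hence both have non-zero components at any given simple factor $\fs$ of $\fg_j$. Write a non-zero $\fs$-component of an element of $\phi(\gal{L})$ as $\vpi^iY$, with $i<M$ and $Y\not\equiv0\pmod\vpi$. Lemma \ref{lie} then gives a pair $(T,\alpha)$ for which the maps
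\[
\gamma\mapsto\psi(\gamma)|_{\bar\fg_\alpha},\qquad\gamma\mapsto\ell_\alpha(\phi(\gamma))
\]
restrict to non-zero homomorphisms on $\gal{L}$.

By Lemma \ref{large}(2), the $\gamma\in\gal{K}$ with $\kappa(\gamma)=1+p^m$ and $\rho_n(\gamma)=\lambda(1+p^m)$ form a coset of $\gal{L}$. They act trivially on $A^*$ and on $\fg/\vpi^M$. Each of our two maps vanishes on at most a fraction $1/p$ of this coset. As $p>2$, both are non-zero at some $\gamma$ in it. Take $v$ with Frobenius $\gamma$ in a finite Galois extension through which $\rho_n$, $\psi$, $\phi$ and $\kappa\bmod p^{n+m}$ factor.
\end{proof}

\subsection{Duality}

Let $W$ be a finite $p$-primary $\gal{F}$-module, and put $W^*=\Hom(W,\mu_{p^\infty})$. A \emph{Selmer structure} $\cL$ is a family of subgroups $\cL_v\subset H^1(\gal{v},W)$, equal to the unramified subgroup for almost all $v$. It defines a finite Selmer group $H^1_{\cL}(W)\subset H^1(\gal{F},W)$, and the annihilators $\cL_v^\perp$ define $H^1_{\cL^\perp}(W^*)$. As $p$ is odd, $H^1$ and $H^2$ vanish at infinite places.

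We use the following forms of duality \cite[\S7.2, (8.6.7), (8.6.10), (8.7.9)]{NSW}. The groups of everywhere locally trivial classes in $H^2(\gal{F},W)$ and in $H^1(\gal{F},W^*)$ are dual. The sequence
\begin{equation}\label{PT}
H^1(\gal{F},W)\longrightarrow\bigoplus_vH^1(\gal{v},W)/\cL_v\longrightarrow H^1_{\cL^\perp}(W^*)^\vee
\end{equation}
is exact. With the product taken over all places,
\begin{equation}\label{GW}
\frac{|H^1_{\cL}(W)|}{|H^1_{\cL^\perp}(W^*)|}=\frac{|H^0(\gal{F},W)|}{|H^0(\gal{F},W^*)|}\prod_v\frac{|\cL_v|}{|H^0(\gal{v},W)|}.
\end{equation}
Finally, suppose $v\nmid p$ and $\gal{v}$ acts trivially on $W$ and $W^*$. For $f\in\Hom(\gal{v},W)$ and unramified $\psi\in\Hom(\gal{v},W^*)$,
\begin{equation}\label{pairing}
\langle f,\psi\rangle_v=0\iff\psi(\sigma_v)\text{ kills }f(\tau_v).
\end{equation}

The next lemma is the lifting step in both stages of the proof. For $W=\fg/\vpi^M$, let $\iota\colon A\to W$ be multiplication by $\vpi^{M-1}$. For $\psi\in H^1(\gal{F},W^*)$, let $\bar\psi\in H^1(\gal{F},A^*)$ be its image under the dual of $\iota$.

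\begin{lemma}\label{glue}
Let $\rho_n$ be a lift unramified outside a finite set $\cT\supset\cS$. Let $2\leq 2M\leq n+1$, and let $\gal{F}$ act on $W=\fg/\vpi^M$ through $\rho_n$. Let $\cL$ be a Selmer structure on $W$, unramified outside $\cT$, such that $\bar\psi=0$ for all $\psi\in H^1_{\cL^\perp}(W^*)$. For each $v\in\cT$ let $r_v$ be a lift of $\rho_n|_{\gal{v}}$ modulo $\vpi^{n+1}$.

Then there is a lift $\rho_{n+1}$ of $\br$, unramified outside $\cT$ and congruent to $\rho_n$ modulo $\vpi^{n+1-M}$, such that
\[
\rho_{n+1}|_{\gal{v}}=(1+\vpi^{n+1-M}z_v)\,r_v\qquad(v\in\cT)
\]
for cocycles $z_v$ whose classes lie in $\cL_v$.
\end{lemma}

\begin{proof}
A locally trivial class in $H^1(\gal{F},A^*)$ vanishes on $\gal{K}$ by the \v{C}ebotarev theorem, so it is zero by Assumption \ref{hyp}(a). By duality, locally trivial classes in $H^2(\gal{F},A)$ are zero too. Since $\rho_n$ lifts everywhere locally, it therefore has a global lift $\rho'$ modulo $\vpi^{n+1}$.

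For $v\notin\cT$ let $r_v$ be an unramified lift of $\rho_n|_{\gal{v}}$, equal to $\rho'|_{\gal{v}}$ for almost all $v$. Write $\rho'|_{\gal{v}}=(1+\vpi^ny_v)r_v$. For $\psi\in H^1_{\cL^\perp}(W^*)$ we have $\langle\iota y_v,\psi\rangle_v=\langle y_v,\bar\psi\rangle_v=0$. By \eqref{PT} there is a global cocycle $f$ such that the class of $z_v=f|_{\gal{v}}+\iota y_v$ lies in $\cL_v$ for all $v$. Take $\rho_{n+1}=(1+\vpi^{n+1-M}f)\rho'$.
\end{proof}

\section{Kummer characters and lifts mod $\vpi^2$}\label{two}

In this section and the next two we add a hypothesis, which in \S\ref{deduce} will be arranged by a ramified extension of $E$.

\begin{assumption}\label{start}
We are given lifts $\rho_v\colon\gal{v}\to G(\cO)$ of $\br|_{\gal{v}}$ for $v\in\cS$, and there is a lift $\gal{F,\cS}\to G(\cO_2)$ of $\br$ which restricts to $\rho_v\bmod\vpi^2$ for every $v\in\cS$.
\end{assumption}

Here is the form of Shafarevich's lemma that we need.

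\begin{lemma}\label{shaf}
Let $L/F$ be a finite Galois extension containing $K$ and unramified outside a finite set $\cT\supset\cS$. Let $L_0/K$ be the maximal abelian subextension of $L/K$ of exponent $p$, and let $\gamma\in\gal{K}$. For each prime $w$ of $K$ above $\cT$ let $x_w$ be a unit of $K_w$, with $x_w=1$ if $w\mid p$ or if $w$ ramifies in $L_0$.

Then there are $a\in K^\times$ and primes $w',w''$ of $K$, above distinct primes of $F$ which are outside $\cT$ and split completely in $K$, such that:
\begin{enumerate}
\item $\gamma^p|_L$ is a Frobenius element at $w'$ and at $w''$;
\item $a\in x_wK_w^{\times p}$ for all $w$ above $\cT$;
\item the divisor of $a$ is congruent to $w'+w''$ modulo $p$;
\item $a$ is a $p$-th power at $gw'$ and at $gw''$ for all $1\neq g\in\Gal(K/F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct elements $a_j\in K^\times$ and primes $w_j$ of $K$ for $j=1,2,\dots$. The $w_j$ will lie above distinct primes $v_j\notin\cT$ split completely in $K$, and will satisfy (1). We require that
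\begin{itemize}
\item the divisor of $a_j$ is congruent to $w_j$ modulo $p$;
\item $a_j\in x_w^{(p+1)/2}K_w^{\times p}$ for $w$ above $\cT$;
\item $a_ia_j$ is a $p$-th power at $gw_i$ for all $i<j$ and $g\neq1$.
\end{itemize}

Suppose the terms with index less than $j$ are chosen. Let $\Sigma$ be the set of primes of $K$ above $\cT\cup\{v_1,\dots,v_{j-1}\}$. Let $y$ be the id\`ele whose component is $x_w^{(p+1)/2}$ at $w$ above $\cT$, a unit in the class of $a_i^{-1}$ modulo $p$-th powers at $gw_i$ for $i<j$ and $g\neq1$, and $1$ elsewhere. Let $H/K$ be the maximal abelian extension of exponent $p$ unramified outside $\Sigma$. It is finite, and Galois over $F$.

The components of $y$ are units, equal to $1$ wherever $L_0/K$ ramifies. So the Artin symbol $\Art(y)$ is trivial on $L_0\supset H\cap L$, as is $\gamma^p$. Hence some element of $\Gal(HL/K)$ restricts to $\Art(y)^{-1}$ on $H$ and to $\gamma^p$ on $L$. By the \v{C}ebotarev theorem for $HL/F$, it is a Frobenius element at a prime $w_j$ above a new prime $v_j$ split completely in $K$. If $\pi$ is a uniformizer at $w_j$, then $\Art(y\pi)$ is trivial on $H$. By class field theory,
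\[
y\pi\in a_j\cdot\mathbb{A}_K^{\times p}\prod_{w\notin\Sigma}\cO_{K_w}^\times
\]
for some $a_j\in K^\times$. This $a_j$ has the three required properties.

Write $\leg{b}{w}\in\mu_p$ for the $p$-th power residue symbol, extended to all $b$ with $p\mid\ord_w(b)$ by making it trivial on $p$-th powers. For $g\neq1$ and any $i,j$, apply the product formula to the Hilbert symbols of $a_i$ and $ga_j$. Primes above $p$ do not contribute, since $a_i$ is a $p$-th power there. Only $w_i$ and $gw_j$ remain, and we obtain
\begin{equation}\label{recip}
\leg{ga_j}{w_i}=\leg{a_i}{gw_j}.
\end{equation}

By the pigeonhole principle there are $i<j$ with $\leg{a_i}{gw_i}=\leg{a_j}{gw_j}$ for all $g\neq1$. Put $a=a_ia_j$, $w'=w_i$ and $w''=w_j$. Everything is clear except (4) at $gw_j$. Since $a$ is a $p$-th power at $g^{-1}w_i$, the element $ga$ is one at $w_i$. Using this and \eqref{recip} twice, we find
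\[
\leg{a_i}{gw_j}=\leg{ga_j}{w_i}=\leg{ga_i}{w_i}^{-1}=\leg{a_i}{gw_i}^{-1}=\leg{a_j}{gw_j}^{-1}.
\]
So $a$ is a $p$-th power at $gw_j$.
\end{proof}

\begin{prop}\label{modify}
Let $\rho'$ be a lift modulo $\vpi^{n+1}$, unramified outside a finite set $\cT\supset\cS$. Suppose that $n=1$ or that $\rho'$ is large. Let $X$ be a root vector. Then there are a cocycle $f\colon\gal{F}\to A$ and two primes $v',v''\notin\cT$ such that:
\begin{enumerate}
\item $f$ is unramified outside $\cT\cup\{v',v''\}$, and $f|_{\gal{v}}$ is a coboundary for all $v\in\cT$;
\item $f$ maps the inertia groups at $v'$ and $v''$ onto $\Fp X$, and both primes are auxiliary of level $D+1$ for $(1+\vpi^nf)\rho'$.
\end{enumerate}
Suppose moreover that $n\geq2$, and that $u\in\cT\setminus\cS$ splits completely in $K$ and is unramified in $\rho'\bmod\vpi^2$. Then we may require instead, at $u$, that $f|_{\gal{u}}$ be the unramified homomorphism with $f(\sigma_u)=X$.
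\end{prop}

\begin{proof}
Let $(T,\alpha)$ be a pair with $X\in\bar\fg_\alpha$. There is a $\gamma\in\gal{K}$ with $\kappa(\gamma)=1+p^D$ and $\rho'(\gamma)\equiv\lambda(\kappa(\gamma))\pmod{\vpi^n}$. This is clear for $n=1$, and follows from Lemma \ref{large}(2) otherwise. The kernel of $\wh{G}(\cO_{n+1})\to\wh{G}(\cO_n)$ is central of exponent $p$, so
\begin{equation}\label{frob}
\rho'(\gamma^p)=\lambda(\kappa(\gamma^p)),\qquad\ord_p(\kappa(\gamma^p)-1)=D+1.
\end{equation}

Apply Lemma \ref{shaf} to $\gamma$ and $L=K(\rho',\mu_{p^{n+D+1}})$, with all $x_w=1$. Let $v',v''$ be the primes below $w',w''$, and let $\chi\colon\gal{K}\to\mu_p\cong\Fp$ be the Kummer character of $a$. Let $f$ represent the corestriction to $\gal{F}$ of $\chi X\in H^1(\gal{K},A)$. The localization of a corestriction at $v$ is the sum of the local corestrictions from the primes above $v$. So (1) follows from parts (2) and (3) of Lemma \ref{shaf}.

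Choose $\gal{v'}$ above $w'$, with Frobenius $\gamma^p$ on $L$. By Lemma \ref{shaf}(4) only $w'$ contributes to the sum at $v'$, so $f=\chi X$ on $\gal{v'}$. As $\chi$ is ramified at $w'$, we can choose the Frobenius lift $\sigma_{v'}$ with $\chi(\sigma_{v'})=0$. By \eqref{frob}, $(1+\vpi^nf)\rho'$ then sends $\sigma_{v'}$ to $\lambda(q)$, and it sends $\tau_{v'}$ into $u_\alpha(\vpi^n\cO)$. The same holds at $v''$, which proves (2).

For the last statement, let $w$ be the prime of $K$ determined by $\gal{u}$. By Lemma \ref{large}, the inertia group at $w$ lies in the commutator subgroup of $\Gal(L/K)$. Thus $w$ is unramified in $L_0$, and we may change $x_w$ to a unit whose Kummer character sends $\sigma_u$ to $1\in\Fp$. Then $f=\chi X$ on $\gal{u}$, and nothing else changes.
\end{proof}

\begin{defn}
A lift $\rho_n$ is \emph{admissible} if it is large, if $\rho_n|_{\gal{v}}$ is $\wh{G}(\cO)$-conjugate to $\rho_v\bmod\vpi^n$ for all $v\in\cS$, and if every prime outside $\cS$ at which it ramifies is auxiliary of level $D+1$.
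\end{defn}

Multiplying a local lift modulo $\vpi^{n+1}$ by $1+\vpi^nf$, with $f$ a coboundary, conjugates it by an element of $\wh{G}(\cO)$. At an auxiliary prime it has no effect, since $\gal{v}$ acts trivially on $A$.

\begin{cor}\label{base}
There is an admissible lift modulo $\vpi^2$.
\end{cor}

\begin{proof}
Start with the lift of Assumption \ref{start}. Apply Proposition \ref{modify} with $n=1$ successively to the members of an $\Fp$-basis of $A$ consisting of root vectors, each time adding the two new primes to $\cT$.
\end{proof}

\section{Lifts mod $\vpi^N$}\label{finite}

\begin{thm}\label{modN}
For every $N\geq2$ there is an admissible lift modulo $\vpi^N$.
\end{thm}

\begin{proof}
By Corollary \ref{base} it suffices to lift an admissible $\rho_n$, with $n\geq2$, to an admissible $\rho_{n+1}$. Let $\cT$ consist of $\cS$ and the primes at which $\rho_n$ ramifies. For $v\in\cT$ we have an $\cO$-valued lift $r_v$ of $\rho_n|_{\gal{v}}$: a conjugate of $\rho_v$ if $v\in\cS$, and the lift of Definition \ref{aux} otherwise.

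Let $\cL$ be the Selmer structure on $A$ which is zero at $\cT$ and unramified elsewhere. Suppose that $0\neq\psi\in H^1_{\cL^\perp}(A^*)$. Lemma \ref{cheb}, applied to a non-zero component of $\psi$, gives a new auxiliary prime $u$ of level $D+1$ with $\psi(\sigma_u)|_{\bar\fg_\alpha}\neq0$. Enlarge the condition at $u$ to
\[
\cL_u=\{z\in\Hom(\gal{u},A):z(\tau_u)\in\bar\fg_\alpha\}.
\]
The new dual Selmer group is contained in the old one, and by \eqref{pairing} it does not contain $\psi$. After doing this at a finite set $\cU$ of primes, we have $H^1_{\cL^\perp}(A^*)=0$.

Apply Lemma \ref{glue} with $M=1$ and the set $\cT\cup\cU$. We obtain a lift $\rho'$ of $\rho_n$ which satisfies the conditions for admissibility except possibly at the primes $u\in\cU$. There, for some $Y_u\in A$,
\[
\rho'(\sigma_u)=(1+\vpi^nY_u)\lambda(q),\qquad\rho'(\tau_u)\in u_\alpha(\vpi^n\cO).
\]
Write each $-Y_u$ as a sum of root vectors. Apply the last part of Proposition \ref{modify} to each summand in turn, with the set of all primes used so far. This is allowed because $\rho_n$ is unramified at $u$. Each application adds the summand to $Y_u$, creates two auxiliary primes of level $D+1$, and preserves what has been arranged at the other primes. At the end every $Y_u$ is zero, so the primes of $\cU$ are auxiliary and the lift is admissible.
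\end{proof}

\section{Lifts to characteristic zero}\label{zero}

We describe local conditions by parametrizing them. Let $r\colon\gal{v}\to G(\cO)$ be a lift of $\br|_{\gal{v}}$. A continuous homomorphism $\Phi\colon\gal{v}\to G(\cO[[x_1,\dots,x_d]])$ with $\Phi(0)=r$ has a derivative
\[
d\Phi\colon\cO^d\to Z^1(\gal{v},\fg),\qquad\xi\mapsto(\partial_\xi\Phi)(0)\,r^{-1},
\]
where $Z^1(\gal{v},\fg)$ is the module of continuous cocycles for $\Ad r$.

\begin{defn}
A \emph{chart} at $r$ of \emph{depth} at most $c$ consists of such a $\Phi$ and a saturated $\cO$-submodule $\Lambda\subset Z^1(\gal{v},\fg)$ such that:
\begin{itemize}
\item $\Lambda$ contains the coboundaries;
\item $\Lambda=\bigoplus_j\Lambda_j$ with $\Lambda_j\subset Z^1(\gal{v},\fg_j)$;
\item $\vpi^c\Lambda\subset d\Phi(\cO^d)$.
\end{itemize}
Its \emph{points} are the lifts $\Phi(x)$ with $x\in\vpi\cO^d$. Its \emph{excess} in $\fg_j$ is $\rk\Lambda_j-\rk\fg_j$.
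\end{defn}

Conjugation by $\wh{G}(\cO)$ preserves depth and excess.

\begin{thm}\label{core}
For $v\in\cS$ let $(\Phi_v,\Lambda_v)$ be a chart at $\rho_v$. Suppose that, for every $j$,
\begin{equation}\label{balance}
\sum_{v\in\cS}(\rk\Lambda_{v,j}-\rk\fg_j)\ \geq\ \sum_{v\mid\infty}\dim_kH^0(\gal{v},A_j).
\end{equation}
Then $\br$ has a large, finitely ramified lift $\rho\colon\gal{F}\to G(\cO)$, unramified at $\cS_0$, such that $\rho|_{\gal{v}}$ is $\wh{G}(\cO)$-conjugate to a point of $\Phi_v$ for all $v\in\cS$.
\end{thm}

The proof uses three short lemmas.

\begin{lemma}\label{taylor}
Let $(\Phi,\Lambda)$ be a chart of depth at most $c$, and let $M\geq1$ and $n\geq2c+M$. For $x\in\vpi^{c+M}\cO^d$ and $z\in\Lambda$ there is an $x'\equiv x\pmod{\vpi^{n-c}}$ with
\[
\Phi(x')\equiv(1+\vpi^nz)\Phi(x)\pmod{\vpi^{n+M}}.
\]
\end{lemma}

\begin{proof}
Write $\vpi^cz=d\Phi(\xi)$ and put $x'=x+\vpi^{n-c}\xi$. Taylor's formula gives $\Phi(x')\equiv\Phi(x)+\vpi^{n-c}(\partial_\xi\Phi)(x)$ modulo $\vpi^{2n-2c}$, hence modulo $\vpi^{n+M}$. Since $x\equiv0$ modulo $\vpi^{c+M}$, we also have $(\partial_\xi\Phi)(x)\equiv\vpi^cz\,\Phi(x)$ modulo $\vpi^{c+M}$.
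\end{proof}

\begin{lemma}\label{auxchart}
At an auxiliary prime of level $m$, the lift $r_v$ has a chart of depth at most $em$ and of excess zero in every $\fg_j$. If $r_v$ is unramified, then every $z\in\Lambda$ satisfies $\ell_\alpha(z(\sigma_v))=0$ and $z(\tau_v)\in\fg_\alpha$.
\end{lemma}

\begin{proof}
Let $g=\prod_\beta u_\beta(x_\beta)$, with one variable for each root $\beta$. Let $s$ be the universal point of the formal group of the torus $\ker\alpha\subset T$, and let $x_0$ be one more variable. The formulas
\[
\Phi(\sigma_v)=g\,s\lambda(q)\,g^{-1},\qquad\Phi(\tau_v)=g\,u_\alpha(y+x_0)\,g^{-1}
\]
respect the tame relation and so define $\Phi$. Its derivative at $(Y,H,X)\in(\bigoplus_\beta\fg_\beta)\oplus\ker d\alpha\oplus\fg_\alpha$ is the cocycle $z$ with
\[
z(\sigma_v)=(1-\Ad\lambda(q))Y+H,\qquad z(\tau_v)=(1-\Ad u_\alpha(y))Y+X.
\]
The image contains the coboundaries of all root spaces. It also contains those of $\Lie T$, which vanish on $\sigma_v$ and send $\tau_v$ into $\fg_\alpha$. Let $\Lambda$ be the saturation of the image.

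By \eqref{height}, $1-\Ad\lambda(q)$ acts on each root space as $\vpi^{em}$ times a unit. So $d\Phi$ is injective. Moreover, if $(Y,H,X)$ has coordinates in $E$ and $z$ is integral, then $H$ and $\vpi^{em}Y$ are integral, and hence so is $\vpi^{em}X$. This bounds the depth. Finally, $d\Phi$ is a direct sum over $j$ of maps whose sources have rank $\rk\fg_j$. The last assertion is read off from the formulas with $y=0$.
\end{proof}

Let $\cG\subset G(\cO)\times\Z_p^\times$ be the preimage of $(\br,\kappa)(\gal{F})\subset G(k)\times\Z_p^\times$. It is a compact open subgroup, and it acts on $\fg$ through the first factor.

\begin{lemma}\label{lazard}
The order of $H^1(\cG,\fg/\vpi^M)$ is bounded independently of $M$.
\end{lemma}

\begin{proof}
By Lazard \cite[V.2.2, V.2.4]{Laz}, the continuous cohomology groups $H^i(\cG,\fg)$ are finitely generated over $\Z_p$, and $H^1(\cG,\fg)[1/p]$ embeds in the Lie algebra cohomology $H^1(\Lie\cG,\fg[1/p])$. Now $\Lie\cG=\fg[1/p]\oplus\Q_p$, and $\fg[1/p]$ is semisimple over $\Q_p$ and has no invariants in itself. So this group vanishes by Whitehead's lemma, and $H^1(\cG,\fg)$ is finite. The order in question is at most $|H^1(\cG,\fg)|\cdot|H^2(\cG,\fg)_{\mathrm{tors}}|$.
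\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
\emph{Step 1: the approximate lift.} By Lemma \ref{lazard} we can fix $m\geq D+1$ such that $M=em$ satisfies
\begin{equation}\label{small}
|H^1(\cG,\fg/\vpi^M)|<|\cO_M|.
\end{equation}
Let $c\geq M$ bound the depths of the given charts, and put $N=2c+2M$. Theorem \ref{modN} gives an admissible lift $\rho_N$. Let $\gal{F}$ act on $W=\fg/\vpi^M$ through $\rho_N$, and put $L=K(\rho_N,\mu_{p^\infty})$. By Lemma \ref{large}(2), $\Gal(L/F)$ is a quotient of $\cG$. So, by \eqref{small}, fewer than $|\cO_M|$ classes in $H^1(\gal{F},W)$ vanish on $\gal{L}$.

Consider finite sets $\cT\supset\cS$ such that $\rho_N$ is unramified outside $\cT$ and every prime of $\cT\setminus\cS$ is auxiliary for $\rho_N$, of level at most $m$. Such sets exist by admissibility. At each $v\in\cT$ we have a chart $(\Phi_v,\Lambda_v)$ of depth at most $c$ with $\Phi_v(0)\equiv\rho_N|_{\gal{v}}\pmod{\vpi^N}$. For $v\in\cS$ it is a conjugate of the given chart, and otherwise it comes from Lemma \ref{auxchart}. Let $\cL_v$ be the image of $\Lambda_v$ in $H^1(\gal{v},W)$ for $v\in\cT$, and the unramified subgroup for $v\notin\cT$. This Selmer structure is a direct sum over $j$.

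Since $\Lambda_{v,j}$ is saturated, $\Lambda_{v,j}/\vpi^M$ embeds in $Z^1(\gal{v},W_j)$. It contains the coboundaries, of which there are $|W_j|/|H^0(\gal{v},W_j)|$. Therefore
\[
|\cL_{v,j}|/|H^0(\gal{v},W_j)|=|\cO_M|^{\rk\Lambda_{v,j}-\rk\fg_j}\qquad(v\in\cT).
\]
For $v\mid\infty$ the module $H^0(\gal{v},W_j)$ is free over $\cO_M$ of rank $\dim_kH^0(\gal{v},A_j)$. Also $H^0(\gal{F},W_j^*)=0$ by Assumption \ref{hyp}(b). Thus \eqref{GW} and \eqref{balance} give
\begin{equation}\label{ineq}
|H^1_{\cL}(W_j)|\geq|H^1_{\cL^\perp}(W_j^*)|\qquad\text{for all }j.
\end{equation}

\emph{Step 2: the ramification set.} Choose $\cT$ as above, disjoint from $\cS_0$, together with the data at its auxiliary primes, so that $|H^1_{\cL}(W)|$ is minimal. We claim that $\bar\psi=0$ for all $\psi\in H^1_{\cL^\perp}(W^*)$.

If not, there are $j$ and $\psi\in H^1_{\cL^\perp}(W_j^*)$ with $\bar\psi\neq0$. By Lemma \ref{large}(3), $\bar\psi$ is non-zero on $\gal{L}$, which means that $\vpi^{M-1}\psi$ is non-zero on $\gal{L}$. So $\psi$ generates a free $\cO_M$-module, and \eqref{ineq} gives $|H^1_{\cL}(W_j)|\geq|\cO_M|$. Hence some $\phi\in H^1_{\cL}(W_j)$ is non-zero on $\gal{L}$. Lemma \ref{cheb} provides an auxiliary prime $v\notin\cT$ of level $m$ with
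\[
\bar\psi(\sigma_v)|_{\bar\fg_\alpha}\neq0,\qquad\ell_\alpha(\phi(\sigma_v))\neq0.
\]
The group $\gal{v}$ acts trivially on $W$ and $W^*$.

Let $\cL'$ be the Selmer structure for $\cT\cup\{v\}$, and let $f\in H^1_{\cL'}(W)$. By Lemma \ref{auxchart}, $\ell_\alpha(f(\sigma_v))=0$ and $f(\tau_v)\in\fg_\alpha/\vpi^M$. Every $\cO$-multiple of $f$ is orthogonal to $\psi$ at all places other than $v$, hence by reciprocity at $v$ also. By \eqref{pairing}, $\psi(\sigma_v)$ kills $\cO f(\tau_v)$. It does not kill $\iota(\bar\fg_\alpha)$, the smallest non-zero submodule of $\fg_\alpha/\vpi^M$, so $f(\tau_v)=0$. Thus $f\in H^1_{\cL}(W)$ and $f\neq\phi$. We have shown that $H^1_{\cL'}(W)\subsetneq H^1_{\cL}(W)$, contradicting minimality.

\emph{Step 3: successive approximation.} For $n\geq N$ we construct lifts $\rho_n$, unramified outside $\cT$ and congruent to $\rho_N$ modulo $\vpi^M$, together with parameters $x_{v,n}\equiv0\pmod{\vpi^{c+M}}$, such that
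\[
\rho_n|_{\gal{v}}\equiv\Phi_v(x_{v,n})\pmod{\vpi^n}\qquad(v\in\cT).
\]
Start with $x_{v,N}=0$. Given $\rho_n$, Step 2 lets us apply Lemma \ref{glue} to the local lifts $\Phi_v(x_{v,n})$. It gives $\rho_{n+1}\equiv\rho_n\pmod{\vpi^{n+1-M}}$ with
\[
\rho_{n+1}|_{\gal{v}}\equiv(1+\vpi^{n+1-M}z_v)\,\Phi_v(x_{v,n})\pmod{\vpi^{n+1}}.
\]
We may take $z_v\in\Lambda_v$, because $\Lambda_v$ contains the coboundaries. As $n+1-M\geq2c+M$, Lemma \ref{taylor} gives the required $x_{v,n+1}$, congruent to $x_{v,n}$ modulo $\vpi^{n+1-M-c}$.

These congruences show that the $\rho_n$ converge to a lift $\rho\colon\gal{F,\cT}\to G(\cO)$, and that the $x_{v,n}$ converge to parameters $x_v$ with $\rho|_{\gal{v}}=\Phi_v(x_v)$. Since $M\geq2$, the lift $\rho$ is large.
\end{proof}

\section{Deducing the main theorem}\label{deduce}

We return to the setting of the introduction. It remains to supply charts at the primes of $\cS$. We use three standard facts about the rings $R_v$.
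\begin{enumerate}
\item[(R1)] For $v\mid p$, a point of the universal lifting ring with multiplier $\mu$, valued in a finite local $E$-algebra, factors through $R_v$ if and only if it is potentially semistable of the given inertial and Hodge types (\cite{Kis}, \cite[Proposition 3.0.12]{Bal}; see \cite[\S3]{BG}).
\item[(R2)] $\Spec R_v[1/p]$ has a dense open regular subscheme \cite[Theorem 3.3.3]{BG}.
\item[(R3)] Its irreducible components are stable under $\wh{G}$-conjugation \cite[Lemma 3.4.1]{BG}.
\end{enumerate}
The paper \cite{BG} treats local fields of characteristic zero, but (R2) and (R3) follow in characteristic $\ell\neq p$ too. Indeed, all lifts of $\br|_{\gal{v}}$ factor through the quotient of $\gal{v}$ by one fixed upper ramification group. By \cite{Del}, this is isomorphic to the corresponding quotient for a finite extension of $\Q_\ell$, so the lifting rings agree.

The following lemma is close to results in \cite[\S4]{FKP1}. We include a proof for completeness.

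\begin{lemma}\label{local}
Let $R$ be a complete local Noetherian $\cO$-algebra with residue field $k$, and let $x\colon R\to\cO$ be an $\cO$-algebra homomorphism.
\begin{enumerate}
\item If $R[1/p]$ is regular at $x$, then there is a local homomorphism $R\to\cO[[y_1,\dots,y_d]]$ which specializes to $x$ at $y=0$ and identifies the completion of $R[1/p]$ at $x$ with $E[[y_1,\dots,y_d]]$.
\item Suppose $\Spec R[1/p]$ has a dense open regular subscheme, and let $C$ be an irreducible component containing $x$. There is a finite extension $E'/E$ such that, for every $t$, some $\cO'$-point of $C$ is regular on $\Spec R[1/p]$ and congruent to $x$ modulo $\vpi^t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $R=\cO[[X_1,\dots,X_r]]/I$, with $x$ given by $X=0$. By regularity, $IE[[X]]$ is generated by $r-d$ elements of $I$ with independent linear terms. The $p$-adic implicit function theorem \cite[Part II, Chapter III]{Ser} solves these equations by convergent power series in $d$ of the variables, say $X_1,\dots,X_d$. Substituting $X_i=\vpi^sy_i$ with $s$ large makes the series integral.

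(2) Choose $f\in R$, not identically zero on $C$, such that $R[1/pf]$ is regular. We may assume $f(x)=0$. Extend $f$ to a system of parameters of the local ring of $C$ at $x$. The other parameters cut out a curve through $x$, and $f$ is non-zero on each of its components. Let the prime $\mathfrak{q}\subset R$ define one of these components, and let $B$ be the normalization of $R/\mathfrak{q}$, which is finite over $R$.

Choose a point of $B[1/p]$ above $x$, with residue field $E'$. Its local ring is a discrete valuation ring. Applying (1) to the corresponding local factor of $B\otimes_{\cO}\cO'$ gives an injection $B\to\cO'[[y]]$. The image of $f$ is a non-zero series, so it does not vanish at $y=\vpi^s$ for any sufficiently large $s$. These specializations are the required points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The field $E'$.} Let $E'$ contain $\sqrt{\vpi}$ and the fields given by (R2) and Lemma \ref{local}(2), for all $v\in\cS$ and all components through $\rho_v$. Let $\vpi'$ be a uniformizer of $E'$. Extending the residue field replaces the $\Fp[\gal{F}]$-module $A$ by a sum of copies of itself, so Assumption \ref{hyp} persists. From now on $\fg$ and $A$ are taken over $\cO'$.

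Choose regular $\cO'$-points $\rho'_v\equiv\rho_v\pmod{\vpi^t}$ on $C_v$. The map $\cO\to\cO'/\vpi'^2$ factors through $k$. So $\br$ itself defines a lift modulo $\vpi'^2$, unramified outside $\cS$, which agrees with each $\rho'_v$. This is Assumption \ref{start} over $\cO'$.

\emph{The charts.} Apply Lemma \ref{local}(1) to $R_v\otimes_{\cO}\cO'$ at $\rho'_v$, and let $\Phi_v$ be the image of the universal lift. A regular point lies on only one component, so all points of $\Phi_v$ lie on $C_v$. After rescaling the variables, they are all congruent to $\rho_v$ modulo $\vpi^t$. The image of $d\Phi_v$ spans the tangent space of the generic fiber at $\rho'_v$.

Let $V=\fg[1/p]$, with $\gal{v}$ acting through $\rho'_v$. Let $\Lambda_v\subset Z^1(\gal{v},\fg)$ consist of the cocycles whose classes lie in the Bloch--Kato subspace $H^1_f(\gal{v},V)$, which for $v\nmid p$ is the unramified subspace. Then $\Lambda_v$ is saturated, contains the coboundaries, and is a direct sum over $j$.

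Each $z\in\Lambda_v$ lies in the tangent space at $\rho'_v$. For $v\nmid p$ this is the universal property of $R_v$. For $v\mid p$, consider the deformation $(1+\epsilon z)\rho'_v$ over $E'[\epsilon]/\epsilon^2$. In any algebraic representation $U$ of $G$ it gives a self-extension of $U$ with class in $H^1_f(\gal{v},\End U)$. So it is de Rham, hence potentially semistable. Its inertial and Hodge types are those of $\rho'_v$, because homomorphisms from finite groups and cocharacters are rigid up to conjugacy in characteristic zero. Now (R1) applies. As $\Lambda_v$ is finitely generated, $(\Phi_v,\Lambda_v)$ is a chart of some finite depth.

\emph{The inequality \eqref{balance}.} Let $n_j$ be the number of positive roots of $\fg_j$. The excess at $v$ in $\fg_j$ is
\[
\dim H^1_f(\gal{v},V_j)-\dim H^0(\gal{v},V_j).
\]
It is zero for $v\nmid p$, so both sides of \eqref{balance} vanish if $F$ is a function field. For $v\mid p$ it equals $\dim_{E'}D_{\mathrm{dR}}(V_j)/\mathrm{Fil}^0$ by \cite[Corollary 3.8.4]{BK}. This is $[F_v:\Q_p]n_j$, since the Hodge--Tate cocharacters are regular. For a number field the left side of \eqref{balance} is therefore $[F:\Q]n_j$.

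For $v\mid\infty$, Cartan's classical inequality for involutions gives $\dim H^0(\gal{v},A_j)\geq n_j$. (It applies modulo $p$ because elements of order two lift to characteristic zero.) Oddness says that the sum of these inequalities over $j$ is an equality, so each of them is. Hence the right side of \eqref{balance} is also $[F:\Q]n_j$.

\emph{Conclusion.} Put $G^{\mathrm{ad}}=G/Z(G^0)$. Since $p>h_G$, the center of $G^{\der}$ has order prime to $p$, and $G\to G^{\mathrm{ad}}\times G/G^{\der}$ is \'etale. So lifts of $\br$ with multiplier $\mu$, local or global, correspond bijectively to lifts of its image in $G^{\mathrm{ad}}$. Likewise $\wh{G^{\der}}(\cO')\cong\wh{G^{\mathrm{ad}}}(\cO')$. Passing to $G^{\mathrm{ad}}$ leaves $A$ unchanged and can only shrink $K$, which preserves Assumption \ref{hyp} because inflation is injective on $H^1$.

Apply Theorem \ref{core} to $G^{\mathrm{ad}}$ over $\cO'$, and let $\rho$ be the corresponding $G(\cO')$-valued lift with multiplier $\mu$. It is finitely ramified and unramified at $\cS_0$. It has the required behavior at $\cS$ by the choice of charts and (R3). Since $\br$ and $\mu$ are unramified outside $\cS$, the inertia groups at primes outside $\cS$ map into $\wh{G^{\der}}(\cO')$. By Lemma \ref{large}(1) they generate it topologically.
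\end{proof}

\begin{proof}[Proof of Corollary \ref{trivial}]
Here $A$ is a trivial module, $A^*$ is a sum of copies of the non-trivial module $\mu_p$, and $[K:F]$ is prime to $p$. So Assumption \ref{hyp} holds. Theorem \ref{main}, with $\cS=\emptyset$ and $\mu=1$, gives a finitely ramified, absolutely irreducible lift with trivial determinant. By L.~Lafforgue's theorem \cite{Laf}, every such representation is attached to a cuspidal automorphic representation.
\end{proof}

\end{document}
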